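\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\Int}{\mathrm{Int\,}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\title{Infinite families of exotic complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that, for each $g\geq1$, the $4$-ball contains infinitely many complex curves of genus $g$ which are topologically isotopic but pairwise smoothly inequivalent. We also construct such families of properly embedded complex curves in $\CC^2$.
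\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\textit{Complex curves} in the $4$-ball can be studied through braids. Rudolph~\cite{Rud83a} showed that a factorization of a braid into conjugates of the positive generators determines a piece of an algebraic curve in $B^4\subset\CC^2$. Boileau and Orevkov~\cite{BoiOre01} showed that every link cut out of $S^3$ by a complex curve arises in this way.

Two surfaces in a $4$-manifold are called \textit{exotic} if they are isotopic through ambient homeomorphisms but not through ambient diffeomorphisms. Hayden~\cite{Hay20} discovered that complex curves can be exotic. He constructed exotic pairs in $B^4$, including pairs of disks, and exotic pairs in $\CC^2$. This leaves open whether the topological type of a complex curve determines its smooth type up to finite ambiguity.

\begin{qst}\label{qst:main}
Do there exist infinitely many pairwise exotic complex curves in $B^4$? Do there exist such curves in $\CC^2$?
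\end{qst}

Infinite families are known when one of the requirements is dropped. Juh\'asz, Miller, and Zemke~\cite{JuhMilZem21} used rim surgery to produce infinitely many exotic smooth surfaces in $B^4$, but rim surgery need not preserve the class of complex curves. Baykur and Van Horn-Morris~\cite{BayVHM18} found infinitely many complex annuli with the same boundary link, but their complements have different fundamental groups. Oba~\cite{Oba20} gave pairs of symplectic surfaces with the same boundary and the same group. In a related direction, the recent infinite families of Stein fillings and braided multisection complements in \cite{Bay26}, \cite{Ozb26}, and \cite{Akh26} are pairwise non-homeomorphic. To our knowledge, no infinite exotic family of complex curves has appeared in the literature.

We answer both parts of Question~\ref{qst:main} in every positive genus.

\begin{thm}\label{main:ball}
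For each $g\geq1$, there are a knot $K\subset S^3$ and infinitely many smooth surfaces of genus $g$ in $B^4$ with boundary $K$ which have the following properties.
\begin{enumerate}
\item Each of them is smoothly isotopic to the intersection of $B^4$ with a complex algebraic curve that is nonsingular in $B^4$ and transverse to $S^3$.
\item Each of their complements has fundamental group $\ZZ$.
\item Any two of them are topologically isotopic rel boundary.
\item Their double branched covers are pairwise non-diffeomorphic. In particular, no diffeomorphism of $B^4$ takes one of the surfaces to another.
\end{enumerate}
\end{thm}

The construction resembles one of Takahashi~\cite{Tak23}. He trisected an exotic pair of $4$-manifolds by starting from two diagrams of a single piece, the Akbulut cork, on one surface, and adding one more handle to each. The twist is then recorded as a change of curves on a fixed surface, and the extra handle makes it visible. Our fixed surface is a disk with four marked points. On it we describe a single annulus in $B^4$ in infinitely many ways, and we attach one more band (see Remark~\ref{rem:cork}).

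The descriptions come from the partial conjugation that Baykur and Van Horn-Morris~\cite{BayVHM18} applied to $4$-braids. We first add a band which makes this conjugation smoothly trivial, and then tie that band in a topologically slice knot with non-negative Thurston--Bennequin number. Topologically the conjugation remains trivial. Smoothly, the knot creates extra Stein structures on the double branched cover, whose Chern classes move apart as the conjugating power grows. Distinguishing manifolds by varying Stein structures is a method of Akbulut and Yasui (\cite{AkbYas13}, \cite{AkbYas14}, \cite{Yas14}). Tying quasipositive annuli into bands goes back to work of Rudolph~\cite{Rud95}, and was used by Tru\"ol~\cite{Tru22} to construct concordant strongly quasipositive links.

Our invariant also applies to open manifolds. Following \cite{BaaKutWol10} and \cite{Hay20}, we use a Fatou--Bieberbach domain to pass from the ball to $\CC^2$.

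\begin{thm}\label{main:plane}
For each $g\geq1$, there are infinitely many properly embedded nonsingular complex analytic curves in $\CC^2$, of genus $g$ and with one end, such that any two of them are topologically isotopic and no diffeomorphism of $\CC^2$ takes one of them to another.
\end{thm}

Our method does not reach genus zero; see Question~\ref{qst:disk}.

\section{Preliminaries}\label{sec:prel}

Manifolds and surfaces are oriented, and they are smooth unless they are said to be locally flat. We identify $B^4$ with the bidisk by rounding corners. An isotopy of surfaces means an ambient isotopy, and it is \textit{rel boundary} if it fixes the boundary of the ambient manifold pointwise. For a knot $J$, we write $J^r$ for its reverse and $\TB(J)$ for its maximal Thurston--Bennequin number.

\subsection{Braided surfaces}\label{subsec:braided}

Let $D$ be a disk with marked points $1,\ldots,n$ on a horizontal line, and let $\alpha_i$ be the segment from $i$ to $i+1$. The braid group $\Br_n$ is generated by the right-handed half twists $\sigma_i$ along the $\alpha_i$. A \textit{positive band} is an element $\gamma\sigma_i\gamma^{-1}$, that is, the half twist along the arc $\gamma(\alpha_i)$. We write $B^4=D^2\times D$ and call the disks $\{\theta\}\times D$ with $\theta\in\partial D^2$ \textit{pages}.

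A list $\bw=(w_1,\ldots,w_m)$ of positive bands determines a \textit{braided surface} $S(\bw)\subset B^4$ (\cite{Rud83b}). It is obtained from the $n$ disks $D^2\times\{i\}$ by attaching $m$ half-twisted bands in a collar of $S^3$. The cores of these bands are the arcs of $w_1,\ldots,w_m$, placed in successive pages. The boundary of $S(\bw)$ is the closure of the braid $w_1\cdots w_m$. When two lists have the same product, we arrange that their surfaces have the same boundary.

We use the following standard facts (see \cite{Rud83b}, \cite{LoiPie01}, \cite{BayVHM18}).
\begin{itemize}
\item[(B1)] A \textit{Hurwitz move} $(w,w')\mapsto(ww'w^{-1},w)$ on two adjacent entries is a band slide. It changes $S(\bw)$ by a smooth isotopy rel boundary.
\item[(B2)] The group $\pi_1(B^4-S(\bw))$ is generated by meridians $x_1,\ldots,x_n$ of the disks, and the band $\gamma\sigma_i\gamma^{-1}$ gives the relation $\gamma(x_i)=\gamma(x_{i+1})$. Here $\sigma_i(x_i)=x_ix_{i+1}x_i^{-1}$, $\sigma_i(x_{i+1})=x_i$, and $\sigma_i$ fixes the other generators. The relation given by an arbitrary band does not change when a local knot is tied in the band.
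\item[(B3)] The double cover of $B^4$ branched along the $n$ disks is $D^2\times P$, where $P$ is the double branched cover of $D$. Each band contributes a $2$-handle. It is attached along the preimage of the core of the band, and framed by the preimage of the band. For a positive band, this framing is one less than the page framing.
\end{itemize}

\begin{thm}[Rudolph~\cite{Rud83a}]\label{thm:algebraic}
For a list $\bw$ of positive bands, $S(\bw)$ is isotopic through braided surfaces to the intersection of a bidisk with an algebraic curve. It is also isotopic to the transverse intersection of the round ball with an algebraic curve that is nonsingular in the ball.
\end{thm}

A positive band is \textit{embedded} if its arc lies in the upper half of $D$. For a list of embedded bands, the disks and the bands form an embedded surface in $S^3$, called a \textit{quasipositive Seifert surface}. Let $A(J,n)\subset S^3$ be the annulus with core $J$ and framing $n$. For example, the list $(\sigma_1,\sigma_1)$ gives the positive Hopf band $A(U,-1)$, where $U$ is the unknot.

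\begin{thm}[Rudolph~\cite{Rud95}]\label{thm:annulus}
If $n\leq\TB(J)$, then $A(J,n)$ is isotopic to a quasipositive Seifert surface.
\end{thm}

From now on, $J$ is the untwisted positive Whitehead double of the right-handed trefoil. We need two of its properties. First, $\TB(J)\geq0$ by \cite{Rud95}. Second, $J$ has trivial Alexander polynomial, so it bounds a locally flat disk in $B^4$ by Freedman's theorem (\cite[Theorem~11.7B]{FreQui90}).

\subsection{Stein structures and the adjunction inequality}\label{subsec:stein}

\begin{thm}[Eliashberg~\cite{Eli90}, Gompf~{\cite[Proposition~2.3]{Gom98}}]\label{thm:stein}
Let $W$ be obtained from a $4$-dimensional $1$-handlebody by attaching $2$-handles along a Legendrian link in its standard contact boundary, with framings one less than the contact framings. Then $W$ has a Stein structure whose first Chern class is represented by the cochain that assigns to each $2$-handle the rotation number of its attaching circle.
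\end{thm}

Let $P$ be a compact surface with boundary. Non-separating simple closed curves in distinct pages of $\partial(D^2\times P)$ can be made Legendrian so that their contact framings are their page framings (\cite{LoiPie01}, \cite{AkbOzb01}).

\begin{thm}[\cite{LisMat97}, \cite{AkbMat97}, \cite{OzsSza00}; see also \cite{AkbYas13}]\label{thm:adj}
Let $W$ be a compact Stein surface, and let $\Sigma\subset W$ be a closed connected embedded surface with $[\Sigma]\neq0$. Then
\[
|\langle c_1(W),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]\leq 2g(\Sigma)-2.
\]
\end{thm}

We package this inequality into a numerical invariant.

\begin{defi}\label{def:d}
Let $W$ be a $4$-manifold, possibly non-compact, such that $H_2(W;\ZZ)$ is finitely generated. Let $\calK(W)$ be the set of homomorphisms $\kappa\colon H_2(W;\ZZ)\to\ZZ$ such that
\[
|\kappa([\Sigma])|+[\Sigma]\cdot[\Sigma]\leq 2g(\Sigma)
\]
for every closed connected embedded surface $\Sigma\subset\Int W$. We define $d(W)$ to be the largest integer that divides the difference of two distinct elements of $\calK(W)$, taken over both orientations of $W$. If there are no such pairs, we put $d(W)=0$.
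\end{defi}

Every homology class is represented by a connected surface. Applying the inequality to a finite generating set shows that $\calK(W)$ is finite. Hence $d(W)$ is finite, and it is a diffeomorphism invariant of $\Int W$. By Theorem~\ref{thm:adj}, the first Chern class of any Stein structure on a compact $W$ defines an element of $\calK(W)$.

\section{Braided surfaces of genus one}\label{sec:genusone}

In this section, we construct surfaces $S_k\subset B^4$ for $k\in\ZZ$. We show that they come from lists of positive bands and that they are topologically isotopic.

Put $\eta=\sigma_1\sigma_3^2\in\Br_4$, and consider the list
\[
\ba_k=\bigl(\gamma_{-1}\sigma_2\gamma_{-1}^{-1},\ \gamma_0\sigma_2\gamma_0^{-1},\ \gamma_1\sigma_2\gamma_1^{-1}\bigr),
\qquad \gamma_j=\sigma_3^k\eta^j=\sigma_1^j\sigma_3^{2j+k}.
\]
Thus $\ba_k$ is obtained by conjugating each entry of $\ba_0$ by $\sigma_3^k$. The following relation is the braid version of the star relation used in \cite{BayVHM18}.

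\begin{lem}\label{lem:relation}
For every $k$, the product of $\ba_k$ is $\varphi=\Delta^2\eta^{-3}$, where $\Delta^2\in\Br_4$ is the full twist. This braid commutes with $\sigma_3$.
\end{lem}

\begin{proof}
Let $\delta=\sigma_3\sigma_2\sigma_1$. We have $\delta\sigma_3\delta^{-1}=\sigma_2$, $\delta\sigma_2\delta^{-1}=\sigma_1$, and $\delta^4=\Delta^2$. Therefore $(\sigma_3\delta)^3=\sigma_3\sigma_2\sigma_1\delta^3=\Delta^2$. Conjugating by $\sigma_1$ gives $(\eta\sigma_2)^3=\Delta^2$. The product of $\ba_0$ is then
\[
(\eta^{-1}\sigma_2\eta)\,\sigma_2\,(\eta\sigma_2\eta^{-1})=\eta^{-2}(\eta\sigma_2)^3\eta^{-1}=\Delta^2\eta^{-3}.
\]
Both $\Delta^2$ and $\eta$ commute with $\sigma_3$, so $\ba_k$ has the same product.
\end{proof}

Hence the surfaces $Q_k=S(\ba_k)$ have a common boundary $L$, the closure of $\varphi$. Let $c$ and $b$ be the bands attached to $L$ that correspond to $\sigma_3$ and $\sigma_2$. They lie, in this order, in two pages that come after those used by $\varphi$. Choose a small ball $E\subset S^3$ which is disjoint from $L\cup b$ and meets $c$ in a trivial sub-band. Let $c_J$ be the band obtained from $c$ by tying the knot $J$ inside $E$, with the zero framing on $J$.

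Let $W(c,b)$ and $W(c_J,b)$ be the cobordisms in $S^3\times[0,1]$ that start at $L$ and are given by the indicated bands. We attach $S^3\times[0,1]$ to $B^4$ as a collar, and define
\[
R_k=Q_k\cup W(c,b)=S(\ba_k,\sigma_3,\sigma_2),\qquad S_k=Q_k\cup W(c_J,b).
\]
The boundaries of $R_k$ and $S_k$ do not depend on $k$.

\begin{lem}\label{lem:Rk}
The surfaces $R_k$ are all smoothly isotopic rel boundary.
\end{lem}

\begin{proof}
We move the entry $\sigma_3$ to the left through $\ba_k$ by Hurwitz moves, conjugating the entries that it passes. We then move it back, this time conjugating the moving entry. This gives
\[
(\ba_k,\sigma_3)\sim(\sigma_3,\ba_{k-1})\sim(\ba_{k-1},\varphi^{-1}\sigma_3\varphi)=(\ba_{k-1},\sigma_3),
\]
where the last equality holds by Lemma~\ref{lem:relation}. The claim follows from (B1).
\end{proof}

\begin{lem}\label{lem:group}
The surface $S_k$ has genus one, its boundary is a knot, and $\pi_1(B^4-S_k)\cong\ZZ$.
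\end{lem}

\begin{proof}
Tying a knot in a band changes neither the abstract surface nor, by (B2), the group. By Lemma~\ref{lem:Rk}, it is therefore enough to consider $R_0$.

The permutation of $\varphi\sigma_3\sigma_2$ is $(1\,2)(3\,4)(2\,3)$, which is a $4$-cycle. So $\partial R_0$ is a knot. Since $R_0$ consists of four disks and five bands, it has genus one.

The bands $\sigma_2$ and $\sigma_3$ give $x_2=x_3=x_4$. The band $\eta\sigma_2\eta^{-1}$ gives $x_1=\sigma_3^2(x_3)$. The right-hand side is a conjugate of $x_3$ by a word in $x_3$ and $x_4$, so $x_1=x_3$. Thus the group is cyclic, and its abelianization is $\ZZ$.
\end{proof}

Next, we check that the knotted band can be written in terms of positive bands.

\begin{lem}\label{lem:positive}
There are an integer $N$, a list $\bc$ of positive bands in $\Br_N$, and a smooth isotopy of $B^4$, all independent of $k$, such that the isotopy takes $S(\ba_k,\bc,\sigma_2)$ to $S_k$.
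\end{lem}

\begin{proof}
By Theorem~\ref{thm:annulus}, the annulus $A(J,-1)$ is given by a list of embedded positive bands. A disk that meets only one band can be deleted together with that band. So we may assume that every disk meets exactly two bands. Shift the indices so that the disks are numbered $4,\ldots,N$. Let $e$ be the earlier of the two bands that meet the disk $4$, and let $\bc$ be the list obtained by replacing $e$ with $\sigma_3^{-1}e\sigma_3$. This moves the foot of $e$ from the disk $4$ to the disk $3$. It changes nothing to the right of a vertical line $\ell\subset D$ that separates the points $4$ and $5$.

In $S(\ba_k,\bc,\sigma_2)$, the disks $5,\ldots,N$ do not interact with the bands of $\ba_k$ or with $b$. We may therefore push these disks into the outer collar. There we shrink them until, together with the bands of $\bc$, they form one long band. This band joins the strands $3$ and $4$ of $L$ and lies in the pages occupied by $\bc$. Let $E'$ be the ball formed by the parts of these pages to the right of $\ell$. Inside $E'$, the long band agrees with the annulus, which we shrink in the same way. Outside $E'$, neither the long band nor the annulus depends on the knot type or the framing of the annulus.

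Now apply the same construction to the Hopf band $A(U,-1)$, given by $(\sigma_4,\sigma_4)$. The annulus $A(J,-1)$ is obtained from $A(U,-1)$ by tying $J$ inside $E'$ with the zero framing. Hence the two long bands are related in the same way. For the Hopf band, the modified list is
\[
(\sigma_3^{-1}\sigma_4\sigma_3,\ \sigma_4)=(\sigma_4\sigma_3\sigma_4^{-1},\ \sigma_4),
\]
which is one Hurwitz move away from $(\sigma_4,\sigma_3)$. This move slides the foot of the first band from the disk $5$ to the disk $4$ along the second band. So it is an isotopy from the long band to $c$. Carrying the local knot along, we see that the long band of $\bc$ is isotopic to $c_J$. All of these isotopies take place in the outer collar and do not involve $Q_k$.
\end{proof}

\begin{lem}\label{lem:top}
The surfaces $S_k$ are all topologically isotopic rel boundary.
\end{lem}

\begin{proof}
We will find a locally flat concordance $Z\subset S^3\times[1,2]$ such that $W(c,b)\cup Z$ is topologically isotopic rel boundary, in $S^3\times[0,2]$, to a rescaled copy of $W(c_J,b)$. Granting this, $S_k$ is topologically isotopic rel boundary to $R_k\cup Z$. Since $Z$ does not depend on $k$, the lemma then follows from Lemma~\ref{lem:Rk}.

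A locally flat slice disk for $J$ gives a locally flat concordance in $E\times[1,2]$ from the core of $c\cap E$ to the core of $c_J\cap E$. We may take it to be a product near the boundary of $E\times[1,2]$. It has a normal bundle by \cite[Theorem~9.3]{FreQui90}. The framing given by $c$ on the bottom and the sides extends over the concordance. On the top it induces the zero framing of $J$, which is the framing of $c_J$.

We thicken the concordance in the direction of this framing, and extend it as a product outside $E\times[1,2]$. The result is an embedding
\[
\iota\colon c\times[0,2]\to S^3\times[0,2]
\]
with a product neighborhood. It is the inclusion on $c\times[0,1]$ and near $f\times[0,2]$, where $f=c\cap L$ is the union of the two feet of $c$. It takes $c\times\{t\}$ to $c_J\times\{t\}$ for $t$ close to $2$. Its image misses $b\times[0,2]$, and meets $L\times[0,2]$ only in $f\times[0,2]$.

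Let $f'$ be the union of the other two sides of $c$. For $0<s<2$, take the cobordism in $S^3\times[0,2]$ given by the band $b$ alone, attached at height $1/2$. Delete $f\times[s,2]$ from it, and add
\[
\iota\bigl((c\times\{s\})\cup(f'\times[s,2])\bigr).
\]
Call the resulting surface $W_s$. Reparametrizing the $[0,2]$-coordinate in the product neighborhood of $\iota$ shows that the $W_s$ are all topologically isotopic rel boundary. For $s$ close to $2$, the surface $W_s$ is a copy of $W(c_J,b)$. For $s<1$, it is $W(c,b)\cup Z$, where $Z=W_s\cap(S^3\times[1,2])$.
\end{proof}

\section{Exotic complex curves in $B^4$ and $\CC^2$}\label{sec:exotic}

Let $X_k$ be the double cover of $B^4$ branched along $S_k$. The surfaces will be distinguished by the following lemma.

\begin{lem}\label{lem:chern}
For $k\neq0$, the manifold $X_k$ has two Stein structures whose first Chern classes differ, as homomorphisms $H_2(X_k;\ZZ)\to\ZZ$, by a non-zero element divisible by $4k$.
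\end{lem}

\begin{proof}
The double cover $P$ of $D$ branched at four points is a torus with two boundary components. Let $a_i\subset P$ be the preimage of $\alpha_i$. The classes $[a_1],[a_2],[a_3]$ form a basis of $H_1(P;\ZZ)$, and $\sigma_i$ lifts to the Dehn twist $t_i$ along $a_i$. The curves $a_1$ and $a_3$ are disjoint, and each meets $a_2$ once. We orient them so that
\[
[t_1(a_2)]=[a_2]+[a_1],\qquad [t_3(a_2)]=[a_2]+[a_3].
\]

By (B3), the manifold $X_k$ is obtained from $D^2\times P$ by attaching five $2$-handles. The bands of $\ba_k$ give three of them, along the curves $p_j=t_1^jt_3^{2j+k}(a_2)$ for $j=-1,0,1$. These satisfy
\[
[p_j]=[a_2]+j[a_1]+(2j+k)[a_3].
\]
The band $b$ gives a handle along $a_2$. The ball $E$ has two lifts, so the band $c_J$ gives a handle along $a_3\#J\#J^r$. The five curves $p_{-1},p_0,p_1,a_3,a_2$ lie in distinct pages. Every framing is one less than the page framing, where the summands $J$ and $J^r$ carry the zero framing.

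The group $H_2(X_k;\ZZ)$ consists of the vectors $(u_{-1},u_0,u_1,v,w)\in\ZZ^5$ such that
\[
u_{-1}[p_{-1}]+u_0[p_0]+u_1[p_1]+v[a_3]+w[a_2]=0.
\]
Comparing the coefficients of $[a_1]$, $[a_2]$, and $[a_3]$, we get
\[
u_1=u_{-1},\qquad u_{-1}+u_0+u_1=-w,\qquad v=kw.
\]
Thus $(1,-2,1,0,0)$ and $(0,-1,0,k,1)$ form a basis of $H_2(X_k;\ZZ)$. The coordinate $v$ takes the values $0$ and $k$ on this basis.

The five curves are non-separating in $P$. Make them Legendrian, with contact framings equal to their page framings. Since $\TB(J)\geq0$, both $J$ and $J^r$ have Legendrian representatives with Thurston--Bennequin number $0$. Taking the Legendrian connected sum with one of these raises the contact framing by $1$. So $a_3\#J\#J^r$ has a Legendrian representative whose contact framing exceeds the page framing by $2$.

We stabilize this representative twice, either both times positively or both times negatively. In either case Theorem~\ref{thm:stein} gives a Stein structure on $X_k$. The two rotation numbers of this attaching circle differ by $4$, and the other attaching circles are unchanged. Hence the two Chern classes differ by $4v$, which takes the values $0$ and $4k$ on the basis above.
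\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:ball}]
Fix $g\geq1$, and let $\bc$ and $N$ be as in Lemma~\ref{lem:positive}. For $k\geq1$, put
\[
F_k=S(\ba_k,\bc,\sigma_2,\underbrace{\sigma_N,\ldots,\sigma_N}_{2g-1}).
\]
This is the boundary connected sum of $S_k$ with the pushed-in fiber surface $F$ of the $(2,2g-1)$-torus knot. The surface $F$ has genus $g-1$, and its complement has fundamental group $\ZZ$. By Lemmas~\ref{lem:relation} and \ref{lem:group}, the $F_k$ have genus $g$, have a common boundary knot $K$, and satisfy (2). They satisfy (1) by Theorem~\ref{thm:algebraic}, and (3) by Lemma~\ref{lem:top}.

The double branched cover of $F_k$ is $X_k'=X_k\natural M$, where $M$ is the double branched cover of $F$. The manifold $M$ is Stein by (B3) and Theorem~\ref{thm:stein}. Fix a Stein structure on $M$, and take its boundary connected sum with each of the two structures of Lemma~\ref{lem:chern}. We obtain two distinct elements $\kappa_\pm\in\calK(X_k')$ whose difference is divisible by $4k$. Therefore
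\[
d(X_k')\geq4k.
\]
Since $d$ is a finite diffeomorphism invariant, each diffeomorphism type occurs only finitely often among the $X_k'$. An infinite subsequence of the $F_k$ thus has pairwise non-diffeomorphic double branched covers. A diffeomorphism of pairs would induce a diffeomorphism of these covers, so the subsequence satisfies (4).
\end{proof}

\begin{rem}\label{rem:cork}
Suppose that $k$ is even. Then $\sigma_3^k$ is a power of the Dehn twist along a curve surrounding $\alpha_3$, and we may assume that it fixes $c_J$. So the diffeomorphism $\mathrm{id}\times\sigma_3^k$ identifies the annuli $Q_0\cup c_J$ and $Q_k\cup c_J$. The surfaces $S_k$ with $k$ even are therefore obtained from one annulus by attaching one band, along the arc $\sigma_3^{-k}(\alpha_2)$. This annulus plays the role of the Akbulut cork in \cite{Tak23}.
\end{rem}

To pass to $\CC^2$, we use the following special case of a theorem of Globevnik. We write $(z,w)$ for the coordinates of $\CC^2$.

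\begin{thm}[Globevnik~\cite{Glo98}]\label{thm:FB}
There are a domain $\Omega\subset\CC^2$ biholomorphic to $\CC^2$ and a $C^1$ function $r\colon S^1\times D^2\to(0,2)$ such that
\[
\Omega\cap\{|w|\leq1\}=\{(t\zeta,w)\mid \zeta\in S^1,\ |w|\leq1,\ 0\leq t<r(\zeta,w)\}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main:plane}]
We construct the curves in $\Omega$, using the surfaces $F_k$ above. Adding one more disk and one band joining it to the last disk does not change the isotopy class of $F_k$. So we may assume that $F_k$ has an even number of sheets. Put
\[
\Omega_{\mathrm{in}}=\Omega\cap\{|w|\leq1\},\qquad \Omega_{\mathrm{out}}=\Omega\cap\{|w|\geq1\},\qquad G=\Omega\cap\{w=0\}.
\]

We first define the curves. By Theorem~\ref{thm:algebraic}, $F_k$ is realized by a complex curve in a bidisk, which is a branched cover of the unit $z$-disk. Let $G'=\{t\zeta\mid 0\leq t<r(\zeta,0)+s\}$, where $s>0$, and map the unit disk conformally onto $G'$, fixing the origin with positive derivative. As $s\to0$, these maps converge on compact sets to a conformal map onto $G$, by Carath\'eodory's kernel theorem. So for small $s$, all branch values are sent into $G$. We obtain a complex curve $V\subset G'\times\{|w|<1/2\}$ which is unbranched over $G'-G$. For a small $\varepsilon>0$, depending on $k$, put
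\[
V_\varepsilon=\{(z,\varepsilon w)\mid(z,w)\in V\},\qquad C_k=V_\varepsilon\cap\Omega.
\]
When $\varepsilon$ is small, $\Omega\cap\{|w|\leq\varepsilon\}$ lies in $G'\times\CC$. Hence $C_k$ is a closed nonsingular complex curve in $\Omega$.

Next, we determine the topological type. Rescale the $z$-direction radially, once and for all, to identify the closure of $\Omega_{\mathrm{in}}$ with the bidisk by a $C^1$ diffeomorphism that preserves $w$. In the coordinates $(z,w/\varepsilon)$, this identification converges in $C^1$, as $\varepsilon\to0$, to one that does not depend on $w$. Moreover, $V$ is transverse to $\partial G\times\CC$. So for small $\varepsilon$, the closure of $C_k$ corresponds to a surface that can be moved to $F_k$ by an isotopy of the bidisk fixing the face $\{|w|=1\}$. In particular, $C_k$ has genus $g$ and one end. The $F_k$ are topologically isotopic rel boundary. Extending all of these isotopies by the identity on $\Omega_{\mathrm{out}}$, we see that the $C_k$ are topologically isotopic in $\Omega$.

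Finally, we distinguish the curves smoothly. Choose a smooth closed star-shaped disk $G''\subset G'$ whose interior contains $\overline{G}$. Take the part of $V_\varepsilon$ over $G''$, and extend it radially over $\CC-G''$, keeping $w$ constant along each ray. After smoothing the corner, we obtain a properly embedded surface $\widehat C_k\subset\CC^2$. The pair $(\CC^2,\widehat C_k)$ is diffeomorphic to the interior of $(B^4,F_k)$, and $\widehat C_k\cap\Omega=C_k$ for small $\varepsilon$. Therefore the double cover $Y_k$ of $\Omega$ branched along $C_k$ is an open subset of $\Int X_k'$.

We claim that the inclusion $Y_k\subset\Int X_k'$ induces an isomorphism on homology. Let $Y_{\mathrm{in}}\subset Y_k$ be the part lying over $\Omega_{\mathrm{in}}$. By the previous description of $(\Omega_{\mathrm{in}},C_k)$, the inclusion $Y_{\mathrm{in}}\subset\Int X_k'$ is a homotopy equivalence. The set $T=\Omega_{\mathrm{in}}\cap\Omega_{\mathrm{out}}$ is an open solid torus. Since $\Omega$ and $\Omega_{\mathrm{in}}$ are contractible, the Mayer--Vietoris sequence shows that $T\subset\Omega_{\mathrm{out}}$ induces an isomorphism on homology. The linking number of the core of $T$ with $C_k$ is the number of sheets, which is even. Hence the double cover is trivial over $\Omega_{\mathrm{out}}$. So $Y_k$ is obtained from $Y_{\mathrm{in}}$ by gluing on two copies of $\Omega_{\mathrm{out}}$ along copies of $T$. This does not change the homology, and the claim follows.

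Every closed surface in $Y_k$ is also a surface in $X_k'$. So $\kappa_+$ and $\kappa_-$ restrict to two distinct elements of $\calK(Y_k)$, and $d(Y_k)\geq4k$. As before, an infinite subsequence of the $Y_k$ is pairwise non-diffeomorphic. The images of the corresponding curves $C_k$ under a biholomorphism $\Omega\to\CC^2$ have the required properties.
\end{proof}

The double branched cover of a disk in $B^4$ is a rational homology ball, so the invariant $d$ of the cover gives no information in genus zero. Exotic pairs of complex disks exist by \cite{Hay20}, which leads to the following question.

\begin{qst}\label{qst:disk}
Does $B^4$ contain infinitely many pairwise exotic complex disks?
\end{qst}

\end{document}
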